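\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\OPTR}{\mathsf{OPT^R}}
\newcommand{\OPTS}{\mathsf{OPT^S}}

\title{Binary search trees and rectangulations:\\ shortest edges first}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozma and Saranurak showed that serving a sequence of searches in a binary search tree is equivalent, up to constant factors, to flipping an all-vertical rectangulation into an all-horizontal one. We give a simpler proof. A satisfied point set becomes a flip sequence when its horizontal edges are sorted by length. In the other direction, a horizontal flip can never enter an empty rectangle.

We also treat vertical flips, which the model allows but the original argument does not cover. The resulting correspondence is exact: for a permutation of size $n$, the minimum number of flips is $n$ plus the minimum size of a satisfied superset.
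\end{abstract}

\section{Introduction}

A binary search tree (BST) can use rotations to adapt to the searches it serves. Understanding the least cost of doing so is at the heart of the dynamic optimality conjecture of Sleator and Tarjan~\cite{ST}; see~\cite{Splay,Greedy} for recent progress. Demaine, Harmon, Iacono, Kane, and P\v{a}tra\c{s}cu (DHIKP)~\cite{DHIKP} gave this cost a geometric meaning. They draw the searches as points in the plane and ask for a smallest \emph{satisfied} superset, in which no two points span an empty rectangle.

\paragraph{Rectangulations.}
A rectangulation cuts a square into rectangles along horizontal and vertical segments. Local operations on rectangulations that pass through prescribed points were studied by Ackerman et al.~\cite{ABP,Ack}. Kozma and Saranurak (KS)~\cite{KS} introduced a variant of these operations, called flips. Their main theorem says that flipping from the all-vertical to the all-horizontal rectangulation is equivalent to finding a satisfied superset, and hence to the BST problem.

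\paragraph{Our results.}
We reprove both directions of this equivalence~\cite[Theorems 3 and 4]{KS}, with exact costs in place of constant factors.

The harder direction in KS goes from satisfied sets to flips. They run a greedy process and show that it cannot get stuck, using a doubly extremal choice of a missing segment, a case analysis of left- and right-extensible points, and Harmon's description of satisfied sets by manhattan paths~\cite{Harmon}. We replace all of this with an explicit rule: \emph{draw the horizontal edges from shortest to longest, erasing whatever is in the way}. Its correctness follows from one comparison of lengths (Lemma~\ref{lem:short}).

For the direction from flips to satisfied sets, KS show that the points created by the flips form a satisfied set. For horizontal flips we derive this in a few lines from an invariant (Lemma~\ref{lem:clear}). The model of KS also permits vertical flips, and with these the created points need not form a satisfied set. In \S\,\ref{sec:vertical} we give an example and prove the theorem in this case too. That subsection has no counterpart in KS. A reader interested only in the case their argument covers can skip it.

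\paragraph{Further related work.}
The closest earlier proof is that of KS (see also Kozma's thesis~\cite{Kozma}; our comparisons refer to~\cite{KS}). The idea that an empty rectangle forces two segments to cross is theirs, and Lemma~\ref{lem:clear} recasts it. The nearest-point step in Lemma~\ref{lem:short} is a standard observation of DHIKP, who also use an explicit priority, the next touch time, to build trees from a satisfied set. We have not seen the ordering by length elsewhere.

Our treatment of vertical flips is a local version of the known fact that collapsing adjacent columns keeps a set satisfied~\cite[Observation 2.4]{CCS}. Comparing a new vertical segment with a side of its face also occurs in the lower bound of Ackerman et al.~\cite{Ack}.

\section{The main equivalences}

\subsection{Binary search tree (BST) problem}

Throughout, $X=(x_1,\dots,x_n)$ is a permutation of $[n]=\{1,\dots,n\}$, identified with the point set $\{(x_i,i): i\in[n]\}$. We write $p.x$ for the first coordinate of a point $p$. A solution of the BST problem chooses an initial search tree on $[n]$ and brings $x_1,\dots,x_n$ to the root in turn. It uses a pointer that starts at the root, and pays one unit for each move of the pointer along an edge and each rotation at the pointer.

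\subsection{Satisfied Superset problem}

For points $a,b$ in different rows and columns, $\square ab$ is the closed axis-parallel rectangle with opposite corners $a$ and $b$. It is an \emph{empty rectangle of $Y$} if $Y\cap\square ab=\{a,b\}$. A set is \emph{satisfied} if it has no empty rectangle. A solution of the Satisfied Superset problem is a satisfied set $Y$ with $X\subseteq Y\subseteq[n]^2$, and its cost is $|Y|$.

\begin{theorem}[DHIKP~\cite{DHIKP}]\label{thm:dhikp}
A solution of either the BST problem or the Satisfied Superset problem for $X$ can be converted in polynomial time into a solution of the other, changing the cost by at most a constant factor.
\end{theorem}

This is the only result we import. As in KS, it serves only to carry the final statement over to trees.

\subsection{Rectangulation problem}

We recall the model of KS. The \emph{frame} is the boundary of the square $[0,n+1]^2$. Its grid points other than the corners are the \emph{margin points}, and they form the set $M$. Segments along the frame play no role, so we regard the frame as permanently drawn.

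A \emph{state} $(P,L)$ consists of a set $P\subseteq[n]^2$ and a set $L$ of horizontal and vertical segments with endpoints in $P\cup M$. It is \emph{valid} if the following hold.
\begin{enumerate}
\item[(i)] The interior of a segment contains no point of $P\cup M$ and no point of another segment.
\item[(ii)] Each point of $P$ has segments going both left and right, or both up and down.
\end{enumerate}
Condition (ii) is the elbow-freeness of KS, since among any three of the four directions two are opposite. In the \emph{initial state}, $P=X$ and the $n$ columns are drawn in full, each cut at its point of $X$. In an \emph{end state}, the $n$ rows are drawn in full and there is no vertical segment.

A \emph{flip} inserts a horizontal or vertical segment between two grid points, meeting the existing segments at most in its endpoints. Its non-margin endpoints join $P$, and any segment that has one of them in its interior is cut there. After a flip, any segments may be deleted free of charge. Points are never deleted, and every state must be valid. By (ii), a flip can create a new point only by cutting a perpendicular segment.

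A solution of the Rectangulation problem leads from the initial state to an end state. Its cost is the number of flips.

\begin{theorem}\label{thm:toset}
A Rectangulation solution with $k$ flips can be converted in polynomial time into a satisfied superset $Y$ of $X$ with $|Y|\le k-n$. If all flips are horizontal, we can take $Y$ to be the point set of the end state.
\end{theorem}

Call a rectangle \emph{clear} in a state if no horizontal segment meets it in more than one point. Say that the state $(P,L)$ \emph{carries} a set $Y\subseteq[n]^2$ if $P\subseteq Y$ and every point of $Y\setminus P$ lies on a vertical segment.

\begin{lemma}\label{lem:clear}
Suppose that a valid state carries $Y$, and that $B$ is a clear empty rectangle of $Y$. Then both vertical sides of $B$ are drawn, and $B$ stays clear after any horizontal flip with endpoints in $Y\cup M$.
\end{lemma}

\begin{proof}
A point of $P$ in $B$ cannot have segments going both left and right, as one of them would run into $B$. By (ii), it has segments going both up and down. So the two corners of $B$ that belong to $Y$ lie on drawn vertical lines, and these lines cannot end in $B$. Hence both vertical sides are drawn.

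A flipped horizontal segment cannot cross these sides. If it met $B$ in more than one point, both its endpoints would lie in $B$. But $B$ does not contain two points of $Y$ in the same row.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toset} for horizontal flips]
Let $Y$ be the point set of the end state. Every point of $Y\setminus X$ is created on a vertical segment, and no vertical segment is ever inserted, so every state carries $Y$. An empty rectangle of $Y$ would be clear in the initial state. It would stay clear under deletions and, by Lemma~\ref{lem:clear}, under flips. Yet its top side is drawn in the end state. Hence $Y$ is satisfied.

The end state has $|Y|+n$ horizontal segments and each flip adds just one, so $|Y|+n\le k$.
\end{proof}

We complete the proof for arbitrary flips in \S\,\ref{sec:vertical}. First we prove the converse.

\begin{theorem}\label{thm:toflips}
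A satisfied superset $Y$ of $X$ can be converted in polynomial time into a Rectangulation solution with exactly $|Y|+n\le 2|Y|$ flips. All its flips are horizontal, and its end state has point set $Y$.
\end{theorem}

The points of $Y$ cut the $n$ rows, taken from margin to margin, into $|Y|+n$ \emph{row edges}. They likewise cut the columns into \emph{column edges}. Two edges \emph{cross} if they share an interior point.

\begin{lemma}\label{lem:short}
Let $Y$ be satisfied. If a column edge $v$ crosses a row edge $h$, and $p\in Y$ is an endpoint of $v$, then both row edges at $p$ are shorter than $h$.
\end{lemma}

\begin{proof}
Write $h=[a,b]$, so that $a.x<p.x<b.x$. We claim that the row edge going right from $p$ does not pass the column of $b$. This is obvious if $b\in M$. Otherwise let $c$ be a point of $(Y\cap\square pb)\setminus\{p\}$ nearest to $p$. It shares a row or column with $p$, or else $\square pc$ would be empty. It is not in the column of $p$, for then it would be interior to $v$. So $c$ is in the row of $p$, which proves the claim.

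Symmetrically, the row edge going left from $p$ does not pass the column of $a$. The two edges together are thus no longer than $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toflips}]
Take the row edges from shortest to longest, breaking ties arbitrarily. For each edge $h$, delete the remaining column edges that cross $h$, and then flip $h$. At the end, delete all column edges that are left (Figure~\ref{fig}).

By Lemma~\ref{lem:short}, \emph{a column edge is deleted only after all row edges at its non-margin endpoints have been flipped}. These endpoints are then in $P$, and $P\subseteq Y$ throughout, so what we delete is a segment of $L$. Nothing is deleted before the first flip, since every column edge has an endpoint in $Y$.

It also follows that every point of $Y$ always has both its column edges or both its row edges drawn, which gives (ii). When $h$ is flipped, its interior contains no point of $Y$ and meets no remaining column edge, which gives (i). The last state is an end state with $P=Y$.
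\end{proof}

\begin{figure}[h]
\centering
\newcommand{\pic}[1]{\begin{tikzpicture}[scale=0.65]
\draw[gray] (0,0) rectangle (4,4);
\draw[thick] #1;
\foreach \i in {1,2,3} \fill (\i,\i) circle (4pt);
\draw[fill=white] (2,1) circle (4pt);
\draw[fill=white] (3,2) circle (4pt);
\end{tikzpicture}}
\pic{(1,0)--(1,4) (2,0)--(2,4) (3,0)--(3,4)}\qquad
\pic{(1,0)--(1,4) (2,0)--(2,4) (3,0)--(3,4) (0,1)--(2,1) (2,2)--(4,2) (3,3)--(4,3)}\qquad
\pic{(1,0)--(1,1) (2,0)--(2,4) (3,2)--(3,4) (0,1)--(4,1) (0,2)--(4,2) (3,3)--(4,3)}\qquad
\pic{(0,1)--(4,1) (0,2)--(4,2) (0,3)--(4,3)}
\caption{$X=(1,2,3)$ in black, and $Y\setminus X=\{(2,1),(3,2)\}$ in white. The panels show the initial state, the states after the row edges of length $1$ and of length $2$, and the end state.}
\label{fig}
\end{figure}

\subsection{Vertical flips}\label{sec:vertical}

With vertical flips, the point set of the end state need not be satisfied. In Figure~\ref{fig}, just before the final deletions, flip the segment from $(1,3)$ to $(1,4)$, and then delete it with the others. All states are valid, but the new point $(1,3)$ spans an empty rectangle with $(2,2)$. The set used in the proof of~\cite[Theorem 3]{KS} therefore has to be modified.

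We do so by running the solution backwards. Whenever a vertical flip is undone, we push the points on its segment to the left.

\begin{lemma}\label{lem:push}
Let a vertical flip turn the state $\sigma$ into $\sigma'$, creating $u$ new points, and let $\sigma'$ carry $Y'$. We can compute in polynomial time a set $Y$ carried by $\sigma$, with $|Y|\le|Y'|-u$, such that if $Y$ has a clear empty rectangle, then so does $Y'$.
\end{lemma}

The word ``clear'' means the same in $\sigma$ and $\sigma'$, since their horizontal segments cover the same set.

\begin{proof}
By (ii), no face of $\sigma$ has an angle greater than $180^\circ$, so all faces are rectangles. The flipped segment runs through a face $R$ from bottom to top. Let $S$ be the set of points of $Y'$ in the interior of this segment. These are the only points of $Y'$ in the interior of $R$. Let $w$ be the left side of $R$, and for $c\in S$ let $\bar c$ be the point of $w$ in the row of $c$.

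To obtain $Y$ from $Y'$, discard the $u$ new points and replace each $c\in S$ by $\bar c$, dropping $\bar c$ if it is a margin point. Then $\sigma$ carries $Y$, and $|Y|\le|Y'|-u$.

Let $B=\square ab$ be a clear empty rectangle of $Y$, with $a.x<b.x$. The $u$ new points have segments going left and right, so they are not in $B$. Hence $Y'\cap B\subseteq\{a,b\}\cup S$. By Lemma~\ref{lem:clear}, the vertical sides of $B$ are drawn in $\sigma$, so they avoid the interior of $R$.

\emph{Case 1: $B$ contains a point $c\in S$.} Then $B$ contains the whole width of $R$ in the row of $c$. So $\bar c\in Y\cap B$ and $\bar c.x<c.x<b.x$, which forces $\bar c=a$. In particular, $c$ is the only point of $S$ in $B$. Also $b\in Y'$, as $b$ is not on $w$. Thus $\square cb\subset B$ is a clear empty rectangle of $Y'$.

\emph{Case 2: $B$ contains no point of $S$.} Then $a\in Y'$, since $a=\bar c$ would put $c$ in $B$. If $b\in Y'$ as well, then $B$ itself is a clear empty rectangle of $Y'$.

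Otherwise $b=\bar c$ for some $c\in S$. The two ends of $w$ belong to $Y\cup M$ and differ from $a$ and $b$, so they are not in $B$. The right side of $B$ therefore lies in the interior of $w$, and $\square ac\setminus B$ lies in the interior of $R$. So $\square ac$ is clear. A third point of $Y'$ in $\square ac$ would belong to $S$, and would have been pushed to a third point of $Y$ in $B$. Thus $\square ac$ is an empty rectangle of $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toset} in general]
Let $\sigma_0,\dots,\sigma_T$ be the states of the solution, where each step is a flip or a set of deletions. Let $Y_T$ be the point set of $\sigma_T$. If step $t$ is a vertical flip, obtain $Y_{t-1}$ from $Y_t$ by Lemma~\ref{lem:push}. Otherwise put $Y_{t-1}=Y_t$.

By backward induction, each $\sigma_t$ carries $Y_t$. Indeed, undoing deletions only adds segments, and the points created by a horizontal flip lay on vertical segments before it. In particular, $X\subseteq Y_0$.

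An empty rectangle of $Y_0$ would be clear in $\sigma_0$. By Lemmas~\ref{lem:clear} and~\ref{lem:push}, every $Y_t$ would then have an empty rectangle that is clear in $\sigma_t$. This is impossible for $t=T$, so $Y_0$ is satisfied.

Let $U$ be the total number of points created by vertical flips, so that $|Y_0|\le|Y_T|-U$. The number of horizontal segments grows from $0$ to $|Y_T|+n$. It increases by one with each horizontal flip and with each of these $U$ points, and in no other way. Hence $|Y_T|+n\le k+U$, and $|Y_0|\le k-n$.
\end{proof}

\section{Consequences for the BST problem}

Let $\OPTR(X)$ and $\OPTS(X)$ be the optimum costs of Rectangulation and Satisfied Superset. Applying Theorems~\ref{thm:dhikp}, \ref{thm:toset}, and~\ref{thm:toflips} to the output of an algorithm gives the main theorem of KS, together with an exact formula.

\begin{corollary}
An algorithm for any one of the BST, Satisfied Superset, and Rectangulation problems yields an algorithm for each of the other two, with polynomial overhead and with cost larger by at most a constant factor on every input. Moreover, for every permutation $X$ of size $n$,
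\[
\OPTR(X)=\OPTS(X)+n .
\]
\end{corollary}

The two theorems also show that the satisfied supersets of $X$ are exactly the point sets of the end states reachable by horizontal flips. Finally, applying Theorem~\ref{thm:toset} and then Theorem~\ref{thm:toflips} puts any flip sequence into a normal form at no extra cost: all flips are horizontal, no horizontal segment is deleted, and the flips come in order of nondecreasing length.

\begin{thebibliography}{99}
\bibitem{Ack} E.~Ackerman, M.~M.~Allen, G.~Barequet, M.~L\"offler, J.~Mermelstein, D.~L.~Souvaine, and C.~D.~T\'oth. The flip diameter of rectangulations and convex subdivisions. \emph{Discrete Math. Theor. Comput. Sci.} 18(3), \#4, 2016.
\bibitem{ABP} E.~Ackerman, G.~Barequet, and R.~Y.~Pinter. On the number of rectangulations of a planar point set. \emph{J. Combin. Theory Ser. A} 113, 2006.
\bibitem{CCS} P.~Chalermsook, J.~Chuzhoy, and T.~Saranurak. Pinning down the strong Wilber 1 bound for binary search trees. arXiv:1912.02900, 2019.
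\bibitem{Splay} P.~Chmel, B.~Haeupler, R.~Hlad\'ik, M.~Kouck\'y, A.~Roeyskoe, V.~Rozho\v{n}, O.~Sladk\'y, and R.~E.~Tarjan. Splay trees are almost dynamically optimal. arXiv:2607.18498, 2026.
\bibitem{DHIKP} E.~D.~Demaine, D.~Harmon, J.~Iacono, D.~Kane, and M.~P\v{a}tra\c{s}cu. The geometry of binary search trees. In \emph{SODA 2009}, 496--505.
\bibitem{Harmon} D.~Harmon. \emph{New bounds on optimal binary search trees}. PhD thesis, MIT, 2006.
\bibitem{Kozma} L.~Kozma. \emph{Binary search trees, rectangles and patterns}. PhD thesis, Saarland University, 2016.
\bibitem{KS} L.~Kozma and T.~Saranurak. Binary search trees and rectangulations. arXiv:1603.08151, 2016.
\bibitem{Greedy} M.~Lewenstein. Greedy BST is $O(\log\log n)$-competitive. arXiv:2611.35169, 2026.
\bibitem{ST} D.~D.~Sleator and R.~E.~Tarjan. Self-adjusting binary search trees. \emph{J. ACM} 32(3):652--686, 1985.
\end{thebibliography}

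\end{document}
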